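\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\varphi}
\newcommand{\hf}{\tfrac12}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Res}[1]{\underset{#1}{\mathrm{Res}}\,}
\newcommand{\F}[5]{\,{}_{#1}F_{#2}\!\left(\genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\begin{document}

\title[Continuous Hahn functions as Mellin transforms]
{Continuous Hahn functions as Mellin transforms of Jacobi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the unitarity of the continuous Hahn integral
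transform of Groenevelt, Koelink and Rosengren. Completing the square in
the matrix weight turns the transform into two Jacobi function transforms
followed by one Mellin transform. The proof treats the continuous and the
discrete spectrum together, and it supplies finitely many discrete terms
that are missing from the original statement when $k_2-k_1>\frac12$. The
accompanying bilinear summation formula for Meixner-Pollaczek polynomials
is derived from a double integral that factors.
\end{abstract}
\maketitle

\section{Introduction}

Several families in the Askey scheme are mapped onto each other by
classical integral transforms, so that one orthogonality relation follows
from another by Parseval's identity. For instance, the Fourier transform
takes Jacobi polynomials to continuous Hahn polynomials, see Koelink
\cite{Koe}. Both families have non-polynomial counterparts. For Jacobi
functions see Koornwinder \cite{Ko1}. The continuous Hahn functions are
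${}_3F_2$-series that arise as Clebsch-Gordan coefficients of
$\mathfrak{su}(1,1)$ in hyperbolic bases, see Mukunda and Radhakrishnan
\cite{MuR}. Groenevelt, Koelink and Rosengren \cite[Thm.~5.27]{GKR} made a
pair of these functions the kernel of a unitary transform with a
$2\times2$ matrix weight. Their proof is the only one we know. It studies
a difference operator by means of Wronskians, second order asymptotics and
Dirichlet integrals. Surjectivity, and the inner products involving the
discrete spectrum, then require separate calculations.

In this paper we prove that theorem by factoring the transform. The matrix
weight is a sum of two squares,
\[
(1-|h|^2)\,|f_1|^2+|f_2-\overline h f_1|^2 .
\]
The two corresponding combinations of continuous Hahn functions turn out
to be Mellin transforms of Jacobi functions, one living on $(0,1)$ and the
other on $(1,\infty)$. Unitarity then reduces to
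$L^2(0,\infty)=L^2(0,1)\oplus L^2(1,\infty)$. No difference operator and
no asymptotic expansion of the kernel is needed. We also include the short
proof of the Plancherel theorem for Jacobi functions. Apart from textbook
hypergeometric identities and Fourier analysis, the only input is thus the
de Branges-Wilson beta integral, which \cite{GKR} uses as well.

The theorem is stated in \cite{GKR} for all $k_1,k_2>0$. We obtain it as
stated for $k_2-k_1\le\hf$, and we identify the source space with a full
vector-valued $L^2$-space. For $k_2-k_1>\hf$ the statement needs a
correction, because the transform misses a subspace of finite dimension.
We determine this subspace and the terms that complete the expansion.

The ingredients have the following origins. That Jacobi functions are the
Clebsch-Gordan coefficients for \emph{parabolic} bases is shown by Basu
and Wolf \cite{BW} and Groenevelt \cite{Gr}; our factorization can be read
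as the passage from parabolic to hyperbolic bases. Mellin factorizations
of transforms with ${}_2F_1$-kernels occur in \cite[\S2]{GKR} and in
Neretin \cite[\S5]{Ne2}. The second of our two combinations and the
product formula for $1-|h|^2$ appear in \cite[Rem.~5.17]{GKR}, without the
link to Jacobi functions. Koornwinder \cite{Ko2} derived the de
Branges-Wilson integral from the Jacobi function transform, see also
\cite[\S2.1]{Ne1}, and we run his argument backwards. We have not found
the factorization itself in the literature.

Section \ref{sec:Jacobi} contains the classical material, and section
\ref{sec:Hahn} contains the proof of the main result, Theorem
\ref{thm:main}. Section \ref{sec:sum} is not used in that proof. There we
treat the other analytic result of \cite{GKR}, a bilinear summation
formula, replacing the manipulation of a fourfold series by a change of
variables in a double integral.

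\medskip
\emph{Notations.}
We write $f^*(x)=\overline{f(\overline x)}$ and
$\Ga(u\pm v)=\Ga(u+v)\Ga(u-v)$. Among the parameters of a hypergeometric
series, $u\pm v$ stands for the two entries $u+v$, $u-v$. Powers have
their principal values. References to \cite{GKR} are to the arXiv version
dated February 20, 2003.

\section{Hypergeometric series and Jacobi functions}\label{sec:Jacobi}

\textbf{Hypergeometric series.}
We use Euler's integral and the transformations of Pfaff and Euler for the
${}_2F_1$-series \cite[\S2.2]{AAR}, together with the following three
formulas. For $\Re E>\Re C>0$ and $\Re(D+E-A-B-C)>0$, termwise integration
gives
\begin{equation}\label{beta}
\int_0^1u^{C-1}(1-u)^{E-C-1}\F21{A,B}{D}{u}du
=\frac{\Ga(C)\Ga(E-C)}{\Ga(E)}\F32{A,B,C}{D,E}{1}.
\end{equation}
Kummer's transformation \cite[Cor.~3.3.5]{AAR}, valid when both series
converge, is
\begin{equation}\label{Kummer}
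\F32{A,B,C}{D,E}{1}
=\frac{\Ga(E)\Ga(D+E-A-B-C)}{\Ga(E-A)\Ga(D+E-B-C)}
\F32{A,D-B,D-C}{D,D+E-B-C}{1}.
\end{equation}
Gauss's connection formula \cite[\S2.10(1)]{Erd}, for $0<u<1$ and
$S=C-A-B\notin\Z$, is
\begin{equation}\label{Gauss}
\begin{split}
\F21{A,B}{C}{1-u}={}&\frac{\Ga(C)\Ga(S)}{\Ga(C-A)\Ga(C-B)}\F21{A,B}{1-S}{u}\\
&+\frac{\Ga(C)\Ga(-S)}{\Ga(A)\Ga(B)}\,u^{S}\F21{C-A,C-B}{1+S}{u}.
\end{split}
\end{equation}

\medskip
\textbf{The de Branges-Wilson integral.}
Let $a,b\in\R$ with $a+b>0$. Let $\nu=\nu_{a,b}$ be the positive measure
that has the density
\[
\omega_{a,b}(\rho)=\frac1{2\pi}\,
\frac{\Ga(a\pm i\rho)\Ga(b\pm i\rho)}{\Ga(a+b)^2\,\Ga(\pm2i\rho)}
\]
on $[0,\infty)$ and, for each $n\in\Z_{\ge0}$ with $a+n<0$, the mass
\begin{equation}\label{mass}
\nu\big(\{i(a+n)\}\big)
=\frac{-2(a+n)\,\Ga(a+b+n)\Ga(b-a-n)}{n!\,\Ga(a+b)^2\,\Ga(1-2a-n)}
=2\pi i\Res{\rho=i(a+n)}\omega_{a,b}(\rho).
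\end{equation}
If $b<0$, the masses are defined with $a$ and $b$ interchanged. When
$2a\in\Z$, two poles of $\Ga(a\pm i\rho)$ merge, and residues at $i(a+n)$
always mean the limits of their values for $2a\notin\Z$. This agrees with
the closed form in \cite[Prop.~5.21]{GKR}. For $s,s'>|a|+|b|$ we have
\begin{equation}\label{Wilson}
\int\Ga(s\pm i\rho)\Ga(s'\pm i\rho)\,d\nu(\rho)
=\frac{\Ga(a+s)\Ga(b+s)\Ga(a+s')\Ga(b+s')\Ga(s+s')}{\Ga(a+b)\Ga(a+b+s+s')}.
\end{equation}
This is the total mass of the orthogonality measure of the Wilson
polynomials, see \cite{Wil} or \cite[\S1.1]{KS}.

\medskip
\textbf{Jacobi functions.}
For $0<y<1$ put
\[
j_\rho(y)=(1-y)^{i\rho}\F21{a+i\rho,b+i\rho}{a+b}{y},\qquad
u_\rho(y)=y^{(a+b)/2}(1-y)^{-1/2}j_\rho(y).
\]
Up to an elementary factor and a change of variable, these are the Jacobi
functions of \cite{Ko1}. By Euler's transformation they are even in
$\rho$, hence real on $\supp\nu$. For real $\rho$ the $n$th coefficient of
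the series is $O(1/n)$, locally uniformly in $\rho$. At a mass point the
series terminates and $i\rho>0$. Hence
\begin{equation}\label{bound}
|j_\rho(y)|\le \mathrm{const}\cdot\big(1+|\log(1-y)|\big)
\end{equation}
for $\rho$ in any compact subset of $\supp\nu$. On such a set the norm of
$u_\rho$ in $L^1((0,1),dy/y)$ is therefore bounded.

\begin{lem}\label{lem:Mellin}
Let $\rho\in\supp\nu$ and $\Re z>0$. As an identity of meromorphic
functions of $s$ in the half plane $\Re s>\max(0,a-\Re z)$,
\[
\int_0^1y^{z-1}(1-y)^{s-1}j_\rho(y)\,dy
=\frac{\Ga(z)\Ga(s\pm i\rho)}{\Ga(z+s-a)\Ga(a+s)}
\F32{a+b-z,\ a\pm i\rho}{a+b,\ a+s}{1}.
\]
\end{lem}

\begin{proof}
For large $\Re s$, apply \eqref{beta} and then \eqref{Kummer}, both with
$(A,B,C,D,E)=(a+i\rho,\,b+i\rho,\,z,\,a+b,\,z+s+i\rho)$. The result
continues to the half plane, where the integral converges by \eqref{bound}
and the series converges absolutely.
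\end{proof}

The next proposition is the classical Plancherel theorem for Jacobi
functions \cite{Ko1}.

\begin{prop}\label{prop:Jacobi}
The map $(\mathcal JF)(y)=\int F(\rho)u_\rho(y)\,d\nu(\rho)$, defined for
$F\in L^2(\nu)$ of compact support, extends to a unitary operator
$L^2(\nu)\to L^2((0,1),dy/y)$.
\end{prop}

\begin{proof}
Let $s_0=1+|a|+|b|$. For $s\in s_0+\Z_{\ge0}$ put
$f_s(y)=y^{(a+b)/2}(1-y)^{s-1/2}$. Lemma \ref{lem:Mellin} with $z=a+b$
gives
\[
\hat f_s(\rho):=\int_0^1f_s(y)u_\rho(y)\frac{dy}y
=\frac{\Ga(a+b)\,\Ga(s\pm i\rho)}{\Ga(a+s)\Ga(b+s)}.
\]
So \eqref{Wilson} says precisely that
\[
\langle\hat f_s,\hat f_{s'}\rangle
=\frac{\Ga(a+b)\Ga(s+s')}{\Ga(a+b+s+s')}=\langle f_s,f_{s'}\rangle .
\]

Both families span dense subspaces. Indeed, suppose that $v\in L^1+L^2$,
with respect to $dy/y$, and that $\int vf_s\,dy/y=0$ for all $s$. Then
$vf_{s_0}/y$ is integrable on $(0,1)$ and all its moments vanish, so
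$v=0$. Next, the $\hat f_s$ span the products of $\Ga(s_0\pm i\rho)$ with
polynomials in $\rho^2$. If $F\in L^2(\nu)$ is orthogonal to them, then
\[
\xi\mapsto\int F(\rho)\Ga(s_0\pm i\rho)\cos(\xi\rho)\,d\nu(\rho),
\]
which is analytic for $|\Im\xi|<\pi$ by Stirling's formula, has zero
Taylor series. For real $\xi$ the continuous part is bounded, while the
masses contribute hyperbolic cosines with distinct positive frequencies.
Hence $F$ vanishes at the masses. It then vanishes almost everywhere, by
uniqueness for the cosine transform.

Thus $\hat f_s\mapsto f_s$ defines a unitary operator $U$. If $F$ has
compact support, then $\mathcal JF\in L^1$, and by Fubini's theorem
\[
\int_0^1(\mathcal JF)f_s\,\frac{dy}y=\int F\hat f_s\,d\nu
=\int_0^1(UF)f_s\,\frac{dy}y .
\]
Taking $v=\mathcal JF-UF$ above, we find $\mathcal JF=UF$.
\end{proof}

\section{The continuous Hahn integral transform}\label{sec:Hahn}

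Fix $k_1,k_2>0$, $t\in\R$ and $0<\phi<\pi$, and put
\begin{equation}\label{abc}
a=k_2-k_1+\hf,\qquad b=k_1+k_2-\hf,\qquad c=\hf+it.
\end{equation}
Then $a+b=2k_2$, $(1-a)+b=2k_1$ and $\overline c=1-c$.

\subsection{Two Jacobi function transforms}
We attach a superscript $+$ to the objects of section \ref{sec:Jacobi}
with parameters $(a,b)$, and a superscript $-$ to those with parameters
$(1-a,b)$. There are three cases for the mass points.
\begin{enumerate}
\item[(i)] $a,b\ge0$. Then $\nu^+$ has no masses, and $\nu^-$ has masses
at $\sigma_n=i(1-a+n)$, $0\le n<a-1$. These occur only for $k_2-k_1>\hf$.
\item[(ii)] $b<0$. Then $b>-\hf$ and $0<a<1$. Both measures have a single
mass, at $\rho_c=ib$.
\item[(iii)] $a<0$. Then $\nu^+$ has masses at $\rho_n=i(a+n)$,
$0\le n<-a$, and $\nu^-$ has none.
\end{enumerate}
For $x\in\R$ and $\rho\in\supp\nu^\pm$ define
\[
K^+_\rho(x)=\int_0^1y^{-ix}(1-y)^{-it}u^+_\rho(y)\frac{dy}y,\qquad
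K^-_\rho(x)=\int_0^1y^{ix+it}(1-y)^{-it}u^-_\rho(y)\frac{dy}y .
\]
These kernels are bounded in $x$, locally uniformly in $\rho$.

\begin{prop}\label{prop:K}
The map
\[
\mathcal K(F^+,F^-)(x)=\int F^+(\rho)\overline{K^+_\rho(x)}\,d\nu^+(\rho)
+\int F^-(\rho)\overline{K^-_\rho(x)}\,d\nu^-(\rho),
\]
defined for $F^\pm$ of compact support, extends to a unitary operator
$L^2(\nu^+)\oplus L^2(\nu^-)\to L^2(\R,dx/2\pi)$. For $G\in L^1\cap L^2$,
the components of $\mathcal K^{-1}G$ are
$\frac1{2\pi}\int_\R G(x)K^\pm_\rho(x)\,dx$.
\end{prop}

\begin{proof}
Define $f$ on $(0,\infty)$ by
\[
f(y)=(1-y)^{it}(\mathcal J^+F^+)(y),\qquad
f(1/y)=y^{-it}(1-y)^{it}(\mathcal J^-F^-)(y),\qquad 0<y<1.
\]
By Proposition \ref{prop:Jacobi}, the map $(F^+,F^-)\mapsto f$ is unitary
onto $L^2((0,\infty),dy/y)$. By Fubini's theorem,
$\mathcal K(F^+,F^-)(x)=\int_0^\infty y^{ix}f(y)\,dy/y$ for $F^\pm$ of
compact support. This Mellin transform is unitary onto $L^2(\R,dx/2\pi)$.
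The formula for $\mathcal K^{-1}=\mathcal K^*$ follows by pairing with
$F^\pm$ of compact support and using Fubini's theorem again.
\end{proof}

\subsection{Continuous Hahn functions}
The kernel and the weights of \cite[\S5.5]{GKR} are
\begin{align*}
\ph_\rho(x)&=\frac{e^{-x(2\phi-\pi)}}{\Ga(k_1\pm i(x+t))}
\F32{k_2-ix,\ a\pm i\rho}{2k_2,\ a+c}{1},\\
w(x)&=\frac1{2\pi}e^{(2x+t)(2\phi-\pi)}\,|\Ga(k_1+it+ix)\Ga(k_2+ix)|^2,\\
h(\rho)&=\frac{\Ga(c\pm i\rho)}{\Ga(c\pm a)},\qquad
W(\rho)=\frac{e^{-t(2\phi-\pi)}}{2\pi}\,
\frac{\Ga(a\pm i\rho)^2\,\Ga(1-a\pm i\rho)\Ga(b\pm i\rho)}
{\Ga(2k_2)^2\,|\Ga(a+c)|^2\,\Ga(\pm2i\rho)},
\end{align*}
and $W_0=(1-hh^*)W$. In this section we assume $a+c\notin\Z_{\le0}$, as is
necessary for $\ph_\rho$ to be defined. We introduce
\begin{gather*}
\gamma(x)=e^{(2x+t)(\phi-\pi/2)}\,\Ga(k_1+it+ix)\Ga(k_2-ix),\\
\alpha(\rho)=e^{t(\phi-\pi/2)}\frac{\Ga(a+\overline c)}{\Ga(\overline c\pm i\rho)},
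\qquad
\beta(\rho)=e^{t(\phi-\pi/2)}\frac{\Ga(a+c)\Ga(2k_2)}{\Ga(a\pm i\rho)\Ga(2k_1)}.
\end{gather*}
Since $h,\alpha,\beta$ are even, $h^*,\alpha^*,\beta^*$ are their complex
conjugates whenever $\rho^2\in\R$. The functions $h$ and $\alpha$ are
regular on $\supp\nu^+$, and $\alpha$ has no zeros there. The function
$\beta$ has no zeros for $\rho>0$, and in case (ii) $\beta(\rho_c)\ne0$.

\begin{lem}\label{lem:weights}
We have $w=|\gamma|^2/2\pi$, $\alpha\alpha^*W_0=\omega^+$ and
$\beta\beta^*W=\omega^-$. In case \textup{(iii)}, $|h(\rho_n)|=1$.
\end{lem}

\begin{proof}
The first and third identities are immediate. Euler's reflection formula
and $\sin(u+v)\sin(u-v)=\sin^2u-\sin^2v$ give
\[
1-hh^*=1-\frac{\sin^2\pi c-\sin^2\pi a}{\sin^2\pi c-\sin^2\pi i\rho}
=\frac{\Ga(c\pm i\rho)\Ga(\overline c\pm i\rho)}{\Ga(a\pm i\rho)\Ga(1-a\pm i\rho)} .
\]
This proves the second identity, and the right hand side vanishes at
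$\rho_n$.
\end{proof}

The following proposition is the key step.

\begin{prop}\label{prop:kernel}
For $x\in\R$,
\begin{align}
\gamma(x)\,\ph^*_\rho(x)&=\alpha(\rho)K^+_\rho(x),
&&\rho\in\supp\nu^+,\label{K+}\\
\gamma(x)\big(\ph_\rho(x)-h^*(\rho)\ph^*_\rho(x)\big)&=\beta(\rho)K^-_\rho(x),
&&\rho\in\supp\nu^+\cap\supp\nu^-.\label{K-}
\end{align}
In case \textup{(iii)}, $\ph_{\rho_n}=h^*(\rho_n)\ph^*_{\rho_n}$.
\end{prop}

\begin{proof}
By continuity we may assume $t\neq0$. Formula \eqref{K+} is Lemma
\ref{lem:Mellin} with $z=k_2-ix$ and $s=\overline c$, since then
$z+s-a=k_1-it-ix$.

Take $A,B=a\pm i\rho$ and $C=a+\overline c$ in \eqref{Gauss}. The first
coefficient on the right is $1/h^*(\rho)$. Apply Euler's transformation to
the last series, and use $-\Ga(-S)/\Ga(S)=\Ga(1-S)/\Ga(1+S)$. This gives
\begin{multline*}
\F21{a\pm i\rho}{a+c}{u}-h^*(\rho)\F21{a\pm i\rho}{a+\overline c}{1-u}\\
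=\frac{\Ga(a+c)\Ga(\overline c\pm i\rho)}{\Ga(a\pm i\rho)\Ga(1-a+\overline c)}\,
u^{\overline c-a}(1-u)^{c-a}\F21{1-a\pm i\rho}{1-a+\overline c}{u}.
\end{multline*}
Integrate against $u^{k_2-ix-1}(1-u)^{k_2+ix-1}du$ by \eqref{beta},
replacing $u$ by $1-u$ in the second term. Since
$k_2+\overline c-a=k_1-it$, the result is
\[
\gamma(\ph_\rho-h^*\ph_\rho^*)=\beta(\rho)\,
\frac{\Ga(k_1+it+ix)\Ga(\overline c\pm i\rho)}{\Ga(k_2+ix)\Ga(1-a+\overline c)}
\F32{k_1-it-ix,\ 1-a\pm i\rho}{2k_1,\ 1-a+\overline c}{1}.
\]
For $\rho\in\supp\nu^-$ the factor after $\beta(\rho)$ is $K^-_\rho(x)$,
by Lemma \ref{lem:Mellin} with parameters $(1-a,b)$, $z=k_1+it+ix$ and
$s=\overline c$. At $\rho=\rho_n$ this factor is finite and
$\beta(\rho_n)=0$.
\end{proof}

\subsection{The integral transform}
For $\C^2$-valued functions $\mathbf f=(f_1,f_2)$, $\mathbf g=(g_1,g_2)$ put
\begin{equation}\label{square}
\begin{split}
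[\mathbf f,\mathbf g]
&=\begin{pmatrix}\overline{g_1}&\overline{g_2}\end{pmatrix}
\begin{pmatrix}1&-h\\-\overline h&1\end{pmatrix}
\begin{pmatrix}f_1\\f_2\end{pmatrix}\\
&=(1-|h|^2)f_1\overline{g_1}+(f_2-\overline hf_1)\overline{(g_2-\overline hg_1)} .
\end{split}
\end{equation}
The inner product of \cite[\S5.5]{GKR} is
\[
\langle\mathbf f,\mathbf g\rangle_{\mathcal M}
=\int_0^\infty[\mathbf f,\mathbf g]\,W\,d\rho+
\begin{cases}
0&\text{in case (i)},\\[1mm]
[\mathbf f,\mathbf g](\rho_c)\;2\pi i\Res{\rho_c}W&\text{in case (ii)},\\[1mm]
\sum_n(f_1\overline{g_1}+f_2\overline{g_2})(\rho_n)\;\pi i\Res{\rho_n}W_0
&\text{in case (iii)}.
\end{cases}
\]
Let $\mathcal M$ be the space of all measurable
$\mathbf f:\supp\nu^+\to\C^2$ of finite norm, modulo null functions. In
case (iii) we require $f_2(\rho_n)=\overline{h(\rho_n)}f_1(\rho_n)$. The
vector $\boldsymbol\ph(x)=(\ph^*_\rho(x),\ph_\rho(x))$ satisfies this
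condition by Proposition \ref{prop:kernel}. The continuous Hahn transform
$\mathcal F$ and the transform $\mathcal G$ in the other direction are
\[
(\mathcal F\mathbf f)(x)=\langle\mathbf f,\boldsymbol\ph(x)\rangle_{\mathcal M},
\qquad
(\mathcal Gg)(\rho)=\int_\R g(x)
\begin{pmatrix}\ph^*_\rho(x)\\ \ph_\rho(x)\end{pmatrix}w(x)\,dx .
\]
By Proposition \ref{prop:kernel} these integrals converge for
$\mathbf f\in\mathcal M$ of compact support and for
$g\sqrt w\in L^1\cap L^2$. The latter class contains the polynomials,
because $w$ decays exponentially. Finally, let
\[
\mathcal N=\Big\{\frac{e^{-x(2\phi-\pi)}P(x)}{\Ga(k_2\pm ix)}\ :\
P\text{ a polynomial},\ \deg P<k_2-k_1-\hf\Big\},
\]
so that $\mathcal N=\{0\}$ if and only if $k_2-k_1\le\hf$.

\begin{thm}\label{thm:main}
If $k_2-k_1\le\hf$, then $\mathcal F$ extends to a unitary operator
$\mathcal M\to L^2(\R,w(x)dx)$, and $\mathcal G$ extends to its inverse.

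If $k_2-k_1>\hf$, the same holds with $L^2(\R,w(x)dx)$ replaced by the
orthogonal complement of $\mathcal N$, and $\mathcal G$ vanishes on
$\mathcal N$. In this case the functions
$\chi_n=\overline{K^-_{\sigma_n}/\gamma}$ form an orthogonal basis of
$\mathcal N$, and every $g\in L^2(\R,w(x)dx)$ has the expansion
\[
g=\mathcal F\mathcal Gg+\sum_{0\le n<a-1}\nu^-(\{\sigma_n\})\,
\langle g,\chi_n\rangle\,\chi_n .
\]

In all cases, the images of the polynomials under $\mathcal G$ are dense
in $\mathcal M$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:weights}, $Vg=\overline\gamma g$ is unitary from
$L^2(\R,w(x)dx)$ onto $L^2(\R,dx/2\pi)$. Define
\[
\mathcal D\mathbf f=(F^+,F^-)
=\Big(\frac{f_1}\alpha,\ \frac{f_2-\overline hf_1}\beta\Big),
\]
where $F^-$ is taken on $\supp\nu^-$ and is set equal to $0$ at the points
$\sigma_n$. By \eqref{square} and Lemma \ref{lem:weights},
\[
[\mathbf f,\mathbf f]\,W=|F^+|^2\omega^++|F^-|^2\omega^-,\qquad\rho>0 .
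\]
At $\rho_c$ the same identity holds with $W,\omega^\pm$ replaced by their
residues, since $h,\alpha,\beta$ are regular there. At $\rho_n$ we have
$|f_2|=|f_1|$, so the contribution to $\|\mathbf f\|^2_{\mathcal M}$ is
$|f_1|^2\,2\pi i\,\mathrm{Res}\,W_0=|F^+|^2\,2\pi i\,\mathrm{Res}\,\omega^+$.
By \eqref{mass}, $\mathcal D$ is thus an isometry from $\mathcal M$ into
$L^2(\nu^+)\oplus L^2(\nu^-)$. One can solve for $f_1$ and then for $f_2$,
so its range consists of all pairs with $F^-(\sigma_n)=0$ for every $n$.

Proposition \ref{prop:kernel} says that
$\mathcal D\boldsymbol\ph(x)=\gamma(x)^{-1}(K^+(x),K^-(x))$ away from the
points $\sigma_n$. Inserting this in the definitions of $\mathcal F$ and
$\mathcal G$ gives
\begin{equation}\label{factor}
\mathcal F=V^{-1}\mathcal K\mathcal D,\qquad
\mathcal G=\mathcal D^*\mathcal K^{-1}V .
\end{equation}
By Proposition \ref{prop:K}, $\mathcal F$ is an isometry and
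$\mathcal G=\mathcal F^*$. For $k_2-k_1\le\hf$ there are no points
$\sigma_n$, and $\mathcal F$ is unitary.

For $k_2-k_1>\hf$, the orthogonal complement of the range of $\mathcal F$
has the orthogonal basis
$V^{-1}\mathcal K(0,1_{\{\sigma_n\}})=\nu^-(\{\sigma_n\})\chi_n$. So
$\|\chi_n\|^{-2}=\nu^-(\{\sigma_n\})$, and the expansion follows. Now
$j^-_{\sigma_n}(y)$ is a linear combination of the powers $(1-y)^{a-1-m}$,
$0\le m\le n$. By the beta integral, $K^-_{\sigma_n}/\gamma$ is therefore
a linear combination of the functions
\[
\frac{e^{-x(2\phi-\pi)}}{\Ga(k_2-ix)\Ga(k_2+ix-m)}
=\frac{e^{-x(2\phi-\pi)}(k_2+ix-m)_m}{\Ga(k_2\pm ix)},\qquad 0\le m\le n .
\]
Hence $\chi_n\in\mathcal N$, and the $\chi_n$ span $\mathcal N$ because
their number is $\dim\mathcal N$.

Finally, the polynomials are dense in $L^2(\R,w(x)dx)$ since $w$ decays
exponentially, and $\mathcal G$ is bounded and onto $\mathcal M$.
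\end{proof}

\begin{rem}
(i) In \cite{GKR} the space $\mathcal M$ is defined as the closed span of
the images under $\mathcal G$ of the Meixner-Pollaczek polynomials. By the
last assertion of the theorem this is our space $\mathcal M$. So for
$k_2-k_1\le\hf$ we have proved \cite[Thm.~5.27]{GKR} in all three cases.

(ii) The extensions of $\mathcal F$ and $\mathcal G$ are limits in the
mean of truncated integrals. A subsequence converges almost everywhere, so
the extensions agree with the integrals whenever these converge.

(iii) Case (i) of \cite[Thm.~5.27]{GKR} includes the range $k_2-k_1>\hf$,
where that statement fails because $\mathcal N\ne\{0\}$. The proof of
\cite[Prop.~5.19]{GKR} applies the de Branges-Wilson integral with the
parameter $1-a$ but without the masses that arise when $1-a<0$.

For $k_2-k_1>1$ the failure can be checked directly. Let
$g(x)=e^{-x(2\phi-\pi)}/\Ga(k_2\pm ix)$. By \eqref{K+}, $g\ph_\rho^*w$ is a
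constant multiple of $K^+_\rho(x)\,\Ga(k_1-it-ix)/\Ga(k_2-ix)$. This
function is analytic and $O(|x|^{k_1-k_2})$ in the closed upper half
plane, so its integral over $\R$ is zero. As $g$ is real, both components
of $\mathcal Gg$ vanish.
\end{rem}

\section{A bilinear summation formula}\label{sec:sum}

The continuous dual Hahn polynomials, which are symmetric in $a,b,d$, and
the Meixner-Pollaczek polynomials, which are real, are given by
\cite[\S1.3, \S1.7]{KS}
\begin{align*}
s_n(\rho^2;a,b,d)&=(a+b)_n(a+d)_n\F32{-n,\ a\pm i\rho}{a+b,\ a+d}{1},\\
p_n^{(k)}(x;\phi)&=\frac{(2k)_n}{n!}e^{in\phi}\F21{-n,\ k+ix}{2k}{1-e^{-2i\phi}},
\end{align*}
and we set $p_n^{(k)}=0$ for $n<0$. We keep the notation \eqref{abc}, now
with $t=x_1-x_2$.

\begin{thm}\label{thm:sum}
Let $k_1,k_2>0$, $x_1,x_2\in\R$, $0<\phi<\pi$, $p\in\Z$ and $d=1-a+p$. Let
$\rho\in\R$, or let $\rho=i(e_1+l)$ with $e_1\in\{a,b,d\}$,
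$l\in\Z_{\ge0}$ and $e_1+l<0$. Then
\[
\sum_{n=0}^\infty\frac{s_n(\rho^2;a,b,d)}{(2k_1)_{n+p}(2k_2)_n}\,
p^{(k_1)}_{n+p}(x_1;\phi)\,p_n^{(k_2)}(x_2;\phi)
=\frac{N}{(2\sin\phi)^p}\big(i^pX+(-i)^p\,\overline X\,\big),
\]
where
\begin{align*}
N&=\frac{\Ga(2k_1)\,e^{(\pi-2\phi)x_1}}{(2\sin\phi)^{2k_1}\Ga(k_1\pm ix_1)},\\
X&=\frac{\Ga(c\pm i\rho)}{\Ga(a+c)\Ga(d+c)}
\F32{k_2-ix_2,\ a\pm i\rho}{2k_2,\ a+c}{1}
\F21{d\pm i\rho}{d+c}{\frac1{1-e^{-2i\phi}}}.
\end{align*}
The series converges absolutely. At $t=0$, $X$ is defined by continuity.
\end{thm}

\begin{rem}
This is \cite[Thm.~3.1]{GKR} with two misprints removed, namely a factor
$(-1)^n$ in the summand and a factor $p!$ in the constant. Our values of
$\rho^2$ include the support of the continuous dual Hahn measure. The
splitting \eqref{split} below is also the starting point in \cite{GKR}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
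Put $q=e^{i\phi}$, $\kappa=q^2$ and
$\eta(z)=(1-z/q)^{k_1+ix_1-1}(1-qz)^{k_1-ix_1-1}$, so that $\eta^*=\eta$.
The function
\[
Q_m=\frac1{\Ga(m+1)}\int_0^1r^m\eta(qr)\,dr
\]
continues to an entire function of $m$, with
$Q_{-m-1}=(-q)^m\eta^{(m)}(0)$ for $m\in\Z_{\ge0}$. For $m\ge0$, Euler's
integral and the substitution $z=q(1-u)+u/q$ give
\[
\frac{m!}{(2k_1)_m}\,p_m^{(k_1)}(x_1;\phi)
=\frac{2N\sin\phi}{i}\int_{1/q}^qz^m\eta(z)\,dz .
\]
Moving the path so that it passes through $0$, we find
\begin{equation}\label{split}
\frac{p_m^{(k_1)}(x_1;\phi)}{(2k_1)_m}=4N\sin\phi\;\Im(q^{m+1}Q_m).
\end{equation}
This holds for all $m\in\Z$, as both sides vanish for $m<0$. Since
$q/(1-\kappa)=i/(2\sin\phi)$, it suffices to prove
\begin{equation}\label{half}
\Sigma:=\sum_{n=0}^\infty\frac{s_n(\rho^2;a,b,d)}{(2k_2)_n}\,
Q_{n+p}\,q^np_n^{(k_2)}(x_2;\phi)=(1-\kappa)^{-p-1}X .
\end{equation}
Here $p$ need not be an integer.

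\emph{Estimates.}
We use the transfer theorem \cite[Thms.~VI.3, VI.5]{FS}: if a function is
analytic off finitely many rays $z_j[1,\infty)$ with $|z_j|=1$, and is
$O(|z-z_j|^{-\theta})$ near each $z_j$, then its Taylor coefficients are
$O(n^{\theta-1})$. Its proof is an estimate of Cauchy's integral, so it
preserves uniformity in parameters. We apply it to the generating
functions \cite[\S1.3, \S1.7]{KS}
\begin{align*}
\sum_np_n^{(k_2)}(x_2;\phi)z^n&=(1-qz)^{-k_2+ix_2}(1-z/q)^{-k_2-ix_2},\\
\sum_n\frac{s_n(\rho^2;a,b,d)}{(2k_2)_n\,n!}z^n&=(1-z)^{-d}j^+_\rho(z).
\end{align*}
By \eqref{Gauss}, and the maximum principle in $\rho$ near $\rho=0$, we
have $j^+_\rho(z)=O(|1-z|^{-\theta})$ for $|\Im\rho|<\theta<\hf$. Put
$A_n=s_n/((2k_2)_n\Ga(n+p+1))$. Then
\begin{equation}\label{est}
p_n^{(k_2)}=O(n^{\Re k_2-1}),\qquad A_n=O(n^{\theta-\Re a}),\qquad
\Ga(n+p+1)Q_{n+p}=O(n^{-\Re k_1}),
\end{equation}
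the last estimate by the beta integral. These estimates are locally
uniform in $x_1\in\R$ and in complex $k_1,k_2,p,\rho$ with
$\Re k_1,\Re k_2>0$. So the terms of $\Sigma$ are $O(n^{\theta-3/2})$, and
both sides of \eqref{half} are analytic for $|\Im\rho|<\hf$.

Now let $\rho=i(e_1+l)$, where $(e_1,e_2,e_3)$ is a permutation of
$(a,b,d)$. By symmetry
\[
s_n=\sum_{m=0}^l\frac{(-n)_m(-l)_m(2e_1+l)_m}{m!}\,
\frac{\Ga(e_1+e_2+n)\Ga(e_1+e_3+n)}{\Ga(e_1+e_2+m)\Ga(e_1+e_3+m)} ,
\]
so the bound for $A_n$ holds with $\theta=\Re(e_1+l)$. Thus $\Sigma$ is
analytic in $(k_1,k_2,p)$ on the convex set $\Re(e_1+l)<\hf$, which meets
the region $|\Im\rho|<\hf$. By analytic continuation, and by continuity at
$t=0$, it is enough to prove \eqref{half} for real parameters with
\[
0<a<\hf,\qquad b>0,\qquad p>0,\qquad\rho\in\R .
\]

\emph{Evaluation.}
In this range
\begin{gather*}
A_n=\frac1{\Ga(a-i\rho)\Ga(d+i\rho)}\int_0^1\tau^{d+i\rho-1}(1-\tau)^{a-i\rho-1}
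\F21{-n,\ a+i\rho}{2k_2}{1-\tau}d\tau,\\
q^np_n^{(k_2)}(x_2;\phi)=\frac{(2k_2)_n}{n!}\F21{-n,\ k_2-ix_2}{2k_2}{1-\kappa}.
\end{gather*}
By Euler's integral, the polynomial under the integral sign is bounded
uniformly in $n$ and $\tau$. Since $\sum n^{k_2-k_1-1}<\infty$, we may sum
under the integrals for $A_n$ and $Q_{n+p}$. The sum is Meixner's bilinear
generating function \cite[\S2.5.2]{Erd},
\[
\sum_{n=0}^\infty\frac{(D)_n}{n!}r^n\F21{-n,A}{D}{1-\tau}\F21{-n,B}{D}{1-\kappa}
=\frac{(1-r)^{A+B-D}}{(1-\sigma)^A(1-\kappa r)^B}\F21{A,B}{D}{v},
\]
where $\sigma=\tau r$ and
\[
v=\frac{(r-\sigma)(1-\kappa)}{(1-\sigma)(1-\kappa r)},\qquad
1-v=\frac{(1-r)(1-\kappa\sigma)}{(1-\sigma)(1-\kappa r)} .
\]
All factors here have positive real part. So $v$ avoids
$(-\infty,0]\cup[1,\infty)$, the formula continues from small $r$ to
$0<r<1$, and the principal powers of $v$ and $1-v$ split into those of
their factors. Write $H(v)={}_2F_1(a+i\rho,k_2-ix_2;2k_2;v)$. In the
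variables $\sigma$ and $r$ we obtain
\begin{multline*}
\Ga(a-i\rho)\Ga(d+i\rho)\,\Sigma=\int_0^1\sigma^{d+i\rho-1}(1-\sigma)^{-a-i\rho}\\
\times\int_\sigma^1(r-\sigma)^{a-i\rho-1}(1-r)^{c+i\rho-1}
(1-\kappa r)^{-a-c}H(v)\,dr\,d\sigma .
\end{multline*}
Take $v$ as the inner variable, using
$dv=(1-\kappa)(1-\kappa\sigma)(1-\sigma)^{-1}(1-\kappa r)^{-2}dr$. All
powers of $1-\kappa r$ cancel. The path is a circular arc from $0$ to $1$,
and we deform it into the segment. This is allowed because the integrand
has integrable singularities at the end points, with exponents of real
part $a-1$ at $0$ and at least $\min(-\hf,k_1-1)$ at $1$. The double
integral becomes the product
\[
(1-\kappa)^{i\rho-a}\int_0^1
\frac{\sigma^{d+i\rho-1}(1-\sigma)^{c-i\rho-1}}{(1-\kappa\sigma)^{c+i\rho}}\,d\sigma
\int_0^1v^{a-i\rho-1}(1-v)^{c+i\rho-1}H(v)\,dv .
\]
By Euler's integral and Pfaff's transformation, the first integral equals
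\[
\frac{\Ga(d+i\rho)\Ga(c-i\rho)}{\Ga(d+c)}\,(1-\kappa)^{-d-i\rho}
\F21{d\pm i\rho}{d+c}{\frac\kappa{\kappa-1}} .
\]
By \eqref{beta}, the second is $\Ga(a-i\rho)\Ga(c+i\rho)/\Ga(a+c)$ times
the ${}_3F_2$-series in $X$. Since $a+d=p+1$, this proves \eqref{half}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G.E. Andrews, R. Askey, R. Roy, \emph{Special Functions},
Cambridge University Press, 1999.

\bibitem{BW} D. Basu, K.B. Wolf, \emph{The Clebsch-Gordan coefficients of
the three-dimensional Lorentz algebra in the parabolic basis}, J. Math.
Phys. \textbf{24} (1983), 478--500.

\bibitem{Erd} A. Erd\'elyi, W. Magnus, F. Oberhettinger, F.G. Tricomi,
\emph{Higher Transcendental Functions}, Vol.~I, McGraw-Hill, 1953.

\bibitem{FS} P. Flajolet, R. Sedgewick, \emph{Analytic Combinatorics},
Cambridge University Press, 2009.

\bibitem{Gr} W. Groenevelt, \emph{Laguerre functions and representations
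of $\mathfrak{su}(1,1)$}, arXiv:math/0302342.

\bibitem{GKR} W. Groenevelt, E. Koelink, H. Rosengren, \emph{Continuous
Hahn functions as Clebsch-Gordan coefficients}, in: Theory and
Applications of Special Functions, Springer, 2005, 221--284;
arXiv:math/0302251.

\bibitem{KS} R. Koekoek, R.F. Swarttouw, \emph{The Askey-scheme of
hypergeometric orthogonal polynomials and its $q$-analogue},
arXiv:math/9602214.

\bibitem{Koe} H.T. Koelink, \emph{On Jacobi and continuous Hahn
polynomials}, Proc. Amer. Math. Soc. \textbf{124} (1996), 887--898.

\bibitem{Ko1} T.H. Koornwinder, \emph{Jacobi functions and analysis on
noncompact semisimple Lie groups}, in: Special Functions: Group
Theoretical Aspects and Applications, Reidel, 1984, 1--85.

\bibitem{Ko2} T.H. Koornwinder, \emph{Special orthogonal polynomial
systems mapped onto each other by the Fourier-Jacobi transform}, Lecture
Notes in Math. \textbf{1171}, Springer, 1985, 174--183.

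\bibitem{MuR} N. Mukunda, B. Radhakrishnan, \emph{Clebsch-Gordan problem
and coefficients for the three-dimensional Lorentz group in a continuous
basis. II}, J. Math. Phys. \textbf{15} (1974), 1332--1342.

\bibitem{Ne1} Yu.A. Neretin, \emph{Beta-integrals and finite orthogonal
systems of Wilson polynomials}, Sb. Math. \textbf{193} (2002), 1071--1089.

\bibitem{Ne2} Yu.A. Neretin, \emph{Difference Sturm-Liouville problems in
the imaginary direction}, arXiv:1104.1936.

\bibitem{Wil} J.A. Wilson, \emph{Some hypergeometric orthogonal
polynomials}, SIAM J. Math. Anal. \textbf{11} (1980), 690--701.

\end{thebibliography}

\end{document}
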